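\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\D{{\bf D}}
\def\I{{\cal I}}
\def\F{{\cal F}}
\def\M{{\cal M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Zero-Temperature Dynamics of a Three-Dimensional Ising Ferromagnet:
Absence of a Final State on the Diamond Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the homogeneous Ising ferromagnet on the three-dimensional diamond
lattice, evolving by zero-temperature Glauber dynamics from independent
symmetric spins. We prove that it has no final state: almost surely, a
positive fraction of the spins flip infinitely often. More generally, at any
initial magnetization, the only possible limits are the two uniform
configurations. This settles the existence of a final state in one of the
three-dimensional cases left open by Newman and Stein. The proof rests on a
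rigidity property of absorbing states: a corner of a domain wall cannot
terminate, but must continue from each lattice layer to the next.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A ferromagnet quenched from infinite to zero temperature lowers its energy by
forming domains. The domains may keep changing forever, or they may become
trapped in a metastable pattern. In one and two dimensions there are rigorous
methods for deciding between these possibilities. In three dimensions, where
domain walls can have a complicated topology, simulations on the cubic lattice
show a variety of trapped states \cite{SKR,OKR}, and much less has been proved.

Newman and Stein \cite{NS} surveyed the problem in terms of the densities
$\rho_\F$ and $\rho_\I=1-\rho_\F$ of sites that flip finitely and infinitely
often. A model is of type $\F$ if $\rho_\I=0$, of type $\I$ if $\rho_\I=1$, and
of type $\M$ otherwise. Homogeneous ferromagnets are of type $\I$ on $\Z$ and
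$\Z^2$, and of type $\F$ on lattices of odd coordination number \cite{NNS}.
The first open problem of \cite{NS} concerns the homogeneous ferromagnet in
dimension $d\ge3$, on $\Z^d$ or on any other lattice not covered by the
odd-coordination result.

Later work has extended the classification in several directions. All
continuous coupling distributions give type $\F$ \cite{DN}. On $\Z^d$ with
$d\ge2$, a sufficiently biased initial state converges to a uniform one
\cite{FSS}, and the bias needed tends to zero as $d\to\infty$ \cite{Morris}.
Sufficiently thick two-dimensional slabs are of type $\M$ \cite{slabs}. These
slabs contain finite {\it stable sets\/}, in which each site has a strict
majority of its neighbors inside the set, so frozen structures can be built
locally. For graphs without finite stable sets, type $\I$ has been proved for
a class of planar lattices \cite{DL} and for one-dimensional periodic graphs
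\cite{DS}. We know of no three-dimensional lattice without finite stable sets
on which it had been decided whether the homogeneous ferromagnet converges
after a symmetric quench. In this paper we decide that question for the
diamond lattice.

We use the following description of the lattice. Let
\[
\D=\{x\in\Z^4:\ x_1+x_2+x_3+x_4\in\{0,1\}\},
\]
and call a site {\it even\/} or {\it odd\/} according to its coordinate sum.
An even site $x$ is joined to the four odd sites $x+e_i$, where
$e_1,\dots,e_4$ are the unit vectors. Orthogonal projection along $(1,1,1,1)$
gives the usual diamond crystal in $\R^3$. The graph is invariant under
translations by even sites (a group isomorphic to $\Z^3$), permutations of the
coordinates, and the inversion $x\mapsto e_1-x$. It has no finite stable set,
since each site has two neighbors at which $x_1+x_2-x_3-x_4$ is larger. We
write $|\cdot|$ for the Euclidean norm of $\R^4$.

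The Hamiltonian is ${\cal H}=-\sum\sigma_x\sigma_y$, summed over
nearest-neighbor pairs. The initial spins $\sigma^0_x$ are independent and
equal $+1$ with probability $p\in(0,1)$; a deep quench is the case $p=1/2$.
Each site has an independent rate one Poisson clock, and each ring carries an
independent fair coin. At a ring, the spin takes the majority value of its four
neighbors, or the value of the coin if they are tied. Thus a flip is accepted
with probability $1$, $1/2$ or $0$ when it lowers, preserves or raises the
energy. Let $P$ be the joint law of the initial spins, clocks and coins. By
ergodicity and the lattice symmetries, $\rho_\I$ is the probability that a
given spin flips infinitely often.

\begin{theorem}
\label{thm:main}
For $p=1/2$, the homogeneous ferromagnet on the diamond lattice has
$\rho_\I>0$. In particular, $\sigma^t$ almost surely has no limit as
$t\to\infty$.
\end{theorem}

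By global spin-flip symmetry, this is a consequence of the following result.

\begin{theorem}
\label{thm:general}
Let $0<p<1$. If $\sigma^t$ converges with positive probability, then either it
converges almost surely to the all-plus state, or it converges almost surely to
the all-minus state.
\end{theorem}

Theorem~\ref{thm:main} excludes type $\F$. It does not distinguish type $\I$
from type $\M$, and the proof does not apply to $\Z^3$; see
Subsec.~\ref{subsec:open}.

The argument for $\Z^2$ in \cite{NNS} starts from the fact that every absorbing
state there consists of parallel stripes. We do not classify the absorbing
states of $\D$. Instead we suppose that a nonuniform final state exists and
plant a large plus droplet in the initial state. The droplet must be stopped by
a sheet of minus spins, which by monotonicity is also present in the final
state without the droplet. We show that such a sheet forces a region of
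comparable diameter to be free of domain wall corners. At large scales this
contradicts the ergodic theorem.

Two ingredients are borrowed. Growth of a rare large droplet is the mechanism
behind \cite{FSS}. Holding a box of spins fixed for a finite time, and then
comparing with the original process, is a device used on $\Z^2$, for example in
\cite{frozen}. The geometric lemmas, and their use to rule out anything that
could stop the droplet, are to our knowledge new.

In Sec.~\ref{sec:absorbing} we prove the deterministic statements about
absorbing states. In Sec.~\ref{sec:ferro} we apply them to the dynamics and
prove Theorem~\ref{thm:general}. Sec.~\ref{sec:summary} contains some
consequences and the questions that remain open.

\section{Absorbing states on the diamond lattice}
\label{sec:absorbing}

Call a bond {\it unsatisfied\/} if its two spins disagree. Since every site has
four neighbors, a configuration is absorbing exactly when
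\begin{equation}
\label{eq:A}
\mbox{every site belongs to at most one unsatisfied bond.}
\end{equation}
All configurations in this section are absorbing. We use (\ref{eq:A}) in two
forms. A site that disagrees with one neighbor agrees with the other three, and
a site with two neighbors of the same sign has that sign.

\subsection{Corners of domain walls}
\label{subsec:corners}

Each layer $\{x\in\D:x_j=\mbox{const}\}$ is a honeycomb lattice. Its faces are
the hexagons
\[
H_j(c)=\{c+e_i,\ c+e_i+e_k:\ i,k\ne j,\ i\ne k\},
\]
where the {\it base\/} $c\in\Z^4$ has coordinate sum $-1$. Every site of
$H_j(c)$ is within distance $\sqrt2$ of $c$. For $j=4$ the sites are, in cyclic
order,
\[
c+e_1,\quad c+e_1+e_2,\quad c+e_2,\quad c+e_2+e_3,\quad c+e_3,\quad c+e_3+e_1 .
\]
A hexagon has an even number of unsatisfied bonds, and by (\ref{eq:A}) no two
of them meet. There are therefore three possibilities. The hexagon may be
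constant. It may be {\it straight\/}, with three consecutive sites of each
sign. Or it may be {\it bent\/}, with two adjacent sites of one sign and four
of the other. Bent hexagons are the corners of the domain walls in a layer.

The main geometric fact is that a corner continues into both adjacent layers.

\begin{lemma}
\label{lem:corner}
If $H_j(c)$ is bent and $\tau\in\{-1,+1\}$, then $H_j(c+\tau(e_j-e_i))$ is bent
for some $i\ne j$.
\end{lemma}

\begin{proof}
Take $j=4$. The inversion maps $H_4(c)$ onto $H_4(-c-e_2-e_3)$ and so reverses
displacements of the base. It therefore suffices to treat $\tau=+1$. We name
sites by their displacement from $c$, with a bar for a minus sign. For example,
$[1]=c+e_1$ and $[14\bar2]=c+e_1+e_4-e_2$.

After permuting the first three coordinates and, if necessary, reversing all
spins, we may assume that $[1]$ and $[12]$ are plus and that the other four
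sites of $H_4(c)$ are minus. The bonds $\{[1],[13]\}$ and $\{[12],[2]\}$ are
unsatisfied. Applying (\ref{eq:A}) at their four endpoints shows that
\[
[14]\mbox{ and }[12\bar3]\mbox{ are plus},\qquad
[24]\mbox{ and }[13\bar2]\mbox{ are minus}.
\]
The site $[4]$ is adjacent to $[14]$, $[24]$ and $[34]$.

Suppose first that $[4]$ is minus. It disagrees with $[14]$, so $[34]$ is minus
and $[14\bar2]$ is plus. The sites of $H_4(c+e_4-e_2)$, in cyclic order, are
\[
[14\bar2],\ [14],\ [4],\ [34],\ [34\bar2],\ [134\bar2],
\]
and the first four have signs $+,+,-,-$. If this hexagon were straight, then
$[34\bar2]$ would be minus and $[134\bar2]$ would be plus. The site
$[134\bar2]$ would then disagree with both of its neighbors $[34\bar2]$ and
$[13\bar2]$. Hence the hexagon is bent.

Suppose next that $[4]$ is plus. It disagrees with $[24]$, so $[24\bar3]$ is
minus. The sites of $H_4(c+e_4-e_3)$, in cyclic order, are
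\[
[24\bar3],\ [24],\ [4],\ [14],\ [14\bar3],\ [124\bar3],
\]
and the first four have signs $-,-,+,+$. If this hexagon were straight, then
$[14\bar3]$ would be plus and $[124\bar3]$ would be minus. The site
$[124\bar3]$ would then disagree with both $[14\bar3]$ and $[12\bar3]$. Hence
this hexagon is bent.
\end{proof}

\subsection{Chains}
\label{subsec:chains}

We now label a site $x$ by $(a,b,n)=(x_3,x_4,x_1-x_2)$. This is a bijection
from $\D$ to $\Z^3$, and the parity of the site is that of $a+b+n$. From
$x_1+x_2\in\{-a-b,\,1-a-b\}$ we get
\begin{equation}
\label{eq:dist}
|x-x'|\le 2|a-a'|+2|b-b'|+|n-n'|+1 .
\end{equation}
For $u=(a,b)\in\Z^2$, the sites $(u,n)$ with $n\in\Z$ form an infinite path
$C_u$, which we call a {\it chain\/}. Let $f,g$ be the two unit vectors of
$\Z^2$, in either order. Besides its two neighbors on $C_u$, the site $(u,n)$
is adjacent to $(u+f,n)$ and $(u+g,n)$ if it is even, and to $(u-f,n)$ and
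$(u-g,n)$ if it is odd. Chains in the other five lattice directions are
obtained by permuting coordinates.

Given an integer $n_0$, we say that $C_u$ is {\it $r$-constant\/} if its spins
with $|n-n_0|\le r$ are all equal. Their common value is the sign of $C_u$.

The chains $C_{(a,b)}$ and $C_{(a+1,b)}$ form a ladder, with a rung at every
second value of $n$. The faces of this ladder are hexagons $H_4(c)$. Indeed, if
$(c_3,c_4,c_1-c_2)=(a,b,n)$, then $H_4(c)$ consists of the sites at positions
$n-1,n,n+1$ on the two chains. If a hexagon has an unsatisfied rung and is not
bent, then its other rung is also unsatisfied and it is constant along each
chain. Iterating in both directions gives the following observation.

\begin{quote}
(L) Let $r$ be even. If the rung at $n_0$ is unsatisfied, and no hexagon of the
ladder between $n_0-r$ and $n_0+r$ is bent, then the two chains are
$r$-constant with opposite signs.
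\end{quote}

Constancy also spreads from chain to chain.

\begin{lemma}
\label{lem:chains}
Let $r\ge1$.

(a) If $C_u$ and $C_{u+f}$ are $r$-constant with opposite signs, then $C_{u+g}$
and $C_{u+f-g}$ are $(r-1)$-constant, with the signs of $C_u$ and $C_{u+f}$
respectively.

(b) If the chains at three corners of a unit square of $\Z^2$ are $r$-constant,
then the chain at the fourth corner is $(r-1)$-constant.
\end{lemma}

\begin{proof}
We consider only sites with $|n-n_0|\le r$.

(a) Each even site of $C_u$ disagrees with its neighbor on $C_{u+f}$, so it
agrees with its neighbor on $C_{u+g}$. Thus the odd sites of $C_{u+g}$ have the
sign of $C_u$. Each even site of $C_{u+g}$ with $|n-n_0|\le r-1$ lies between
two of these, and so has the same sign. The argument for $C_{u+f-g}$ is the
same, starting from the odd sites of $C_{u+f}$.

(b) Let the corners be $u,\ u+f,\ u+g,\ u+f+g$, and suppose first that the
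fourth corner is $u$. Every even site of $C_u$ has one neighbor on $C_{u+f}$
and one on $C_{u+g}$. If these two chains have the same sign, then so do the
even sites of $C_u$, and we finish as in (a). If they have opposite signs, then
every even site of $C_u$ disagrees with one of these two neighbors. It
therefore agrees with both of its neighbors along $C_u$, and $C_u$ is
$r$-constant. The corner $u+f+g$ is treated in the same way, using odd sites.

Since $f$ and $g$ may be exchanged, only the corner $u+g$ remains. If $C_u$ and
$C_{u+f}$ have opposite signs, apply (a). If $C_{u+f}$ and $C_{u+f+g}$ have
opposite signs, apply (a) with $(u+f,g,f)$ in place of $(u,f,g)$. Otherwise the
three given chains have a common sign $s$, and every site of $C_{u+g}$ has a
neighbor of sign $s$ on $C_u$ or on $C_{u+f+g}$. A site of $C_{u+g}$ with sign
$-s$ must then agree with both of its neighbors along the chain, so there is no
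change of sign.
\end{proof}

\subsection{Sheets and droplets}
\label{subsec:sheets}

A configuration has a {\it minus sheet of size $m$ with foot $y$\/} if the
following holds after some permutation of the coordinates. Writing
$y=(u_0,n_0)$, there is a path $u_0,u_1,\dots,u_m$ in $\Z^2$, with steps
$(1,0)$ or $(0,1)$, such that every site $(u_k,n)$ with $|n-n_0|\le2m$ is
minus. This condition refers only to minus spins. It is therefore inherited by
any smaller configuration, in the coordinatewise order.

We first show that a sheet excludes corners from a three-dimensional region.

\begin{lemma}
\label{lem:shadow}
Suppose an absorbing state has a minus sheet of size $m\ge10$ with foot $y$.
Then there are an index $j$ and a site $z$ with $|z-y|\le2m$ such that no
hexagon $H_j(c)$ with $|c-z|\le m/20$ is bent.
\end{lemma}

\begin{proof}
Let $u_0=(a_0,b_0)$, $u_m=(a_1,b_1)$ and $Q=[a_0,a_1]\times[b_0,b_1]$. We claim
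that $C_u$ is $m$-constant for every lattice point $u\in Q$.

Say that $u=(a,b)\in Q$ is above the path if the path contains $(a+k,b-k)$ for
some $k\ge1$. Put $h(u)=(a_1-a)+(b-b_0)$, so that $0\le h(u)\le m$. We show by
induction on $h$ that $C_u$ is $(2m-h(u))$-constant whenever $u$ is on or above
the path. This is clear on the path. If $u$ is above the path, then $(a+1,b)$,
$(a,b-1)$ and $(a+1,b-1)$ belong to $Q$, are on or above the path, and have
smaller values of $h$. Lemma~\ref{lem:chains}(b) completes the induction.
Points below the path are handled by exchanging $a$ and $b$, and the claim
follows.

Exchanging $x_3$ and $x_4$ if necessary, assume that $a_1-a_0\ge m/2$. Let
$a_*=\lfloor(a_0+a_1)/2\rfloor$ and $z=(a_*,b_0,n_0)$. By (\ref{eq:dist}),
$|z-y|\le2m$. Suppose that $H_4(c)$ is bent and $|c-z|\le m/20$. At most $m/20$
applications of Lemma~\ref{lem:corner} lead to a bent hexagon $H_4(c')$ with
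$c'_4=b_0$. Each application changes $c_3$ and $c_1-c_2$ by at most one, so
\[
|c'_3-a_*|\le m/10,\qquad |c'_1-c'_2-n_0|\le 3m/20 .
\]
Since $m\ge10$, both $c'_3$ and $c'_3+1$ lie in $[a_0,a_1]$, and all sites of
$H_4(c')$ have $|n-n_0|\le m$. By the claim, $H_4(c')$ is the union of two
constant arcs of three sites each. Such a hexagon is not bent, a contradiction.
\end{proof}

Next we show that a large plus droplet can be bounded only by a sheet of
comparable size.

\begin{lemma}
\label{lem:droplet}
Let $\xi$ be an absorbing state with at least one minus spin, and suppose that
$R=\min\{|x|:\xi_x=-1\}\ge2000$. Then $\xi$ has a minus sheet of size
$m=\lfloor R/200\rfloor$ whose foot $y$ satisfies $|y|\le R+6m$.
\end{lemma}

\begin{proof}
Let $x$ be a minus site with $|x|=R$. By (\ref{eq:A}), at most one neighbor of
$x$ is closer to the origin. If $x$ is even, then $x+e_i$ is closer exactly
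when $x_i<0$. If $x$ is odd, then $x-e_i$ is closer exactly when $x_i>0$.
Taking the coordinate sum into account, and permuting coordinates, we obtain a
sign $\tau$ and an integer $k\ge1$ such that
\[
\tau x_4=k,\qquad \tau x_i\le0\ \ (i\le3),\qquad |x_1|+|x_2|+|x_3|\le k .
\]
Hence $R^2\le2k^2$, and the three vectors $v_i=\tau(e_i-e_4)$ satisfy
$x\cdot v_i\le-R/\sqrt2$.

We first show that
\begin{equation}
\label{eq:nobent}
\mbox{no hexagon $H_4(c)$ with $|c-x|\le R/20$ is bent.}
\end{equation}
Suppose one is, and let $\ell=\lfloor R/4\rfloor\ge R/5$. By
Lemma~\ref{lem:corner}, $H_4(c+v)$ is bent for some sum $v$ of $\ell$ vectors
chosen from $v_1,v_2,v_3$. Now
\[
|x+v|^2\le R^2-\sqrt2\,\ell R+2\ell^2
\le R^2-\tfrac15\bigl(\sqrt2-\tfrac12\bigr)R^2<(0.91R)^2 .
\]
Every site of $H_4(c+v)$ therefore has norm at most $0.96R+\sqrt2<R$, and so is
plus. This contradiction proves (\ref{eq:nobent}).

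Write $x=(a,b,n_0)$ and consider the set
\[
S=\{(a',b,n):\ a\le a'\le a+m,\ |n-n_0|\le2m\}.
\]
It is connected and lies in the layer $\{x_4=b\}$. By (\ref{eq:dist}) it lies
within distance $5m$ of $x$. If $S$ is all minus, it is the required sheet.

Otherwise $S$ contains an unsatisfied bond. Permute the first three coordinates
so that this bond is parallel to $e_3$, that is, so that it is a rung, and now
let $n_0$ denote its position. Put $r=4m+2$. The hexagons of its ladder between
$n_0-r$ and $n_0+r$ have bases within distance $5m+(r+1)+\sqrt2\le10m\le R/20$
of $x$. By (\ref{eq:nobent}) and (L), the two chains of the ladder are
$r$-constant with opposite signs.

It remains to continue this piece of domain wall. Call $\{u,u+f\}$ an
{\it $s$-wall\/} if $C_u$ and $C_{u+f}$ are $s$-constant with opposite signs.
If $s\ge2$, Lemma~\ref{lem:chains} shows that $C_{u+g}$ is $(s-1)$-constant
with the sign of $C_u$, and then that $C_{u+f+g}$ is $(s-2)$-constant.
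According to the sign of the last chain, one of
\[
\{u+g,\ u+f+g\},\qquad \{u+f,\ u+f+g\}
\]
is an $(s-2)$-wall. In either case the minus member of the old wall is joined
to the minus member of the new one by an increasing path, of length $0$, $1$ or
$2$, of $(s-2)$-constant minus chains. Also, the smaller of the two values of
$a+b$ on the wall increases by one.

Apply this step $m+1$ times to the $r$-wall found above. The value of $a+b$ at
the minus member increases by at least $m$, and all the chains on its path are
$2m$-constant because $r-2(m+1)=2m$. The first $m$ steps of this path form a
minus sheet. Its foot is the minus endpoint of the original rung, which is
within distance $5m$ of $x$.
\end{proof}

Say that an absorbing state has a {\it gap at scale $R$\/} if there are an
index $j$ and a site $z$ with $|z|\le2R$ such that no hexagon $H_j(c)$ with
$|c-z|\le R/5000$ is bent. The next statement is all that we need from the last
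two lemmas.

\begin{lemma}
\label{lem:gap}
Let $\xi$ and $R$ be as in Lemma~\ref{lem:droplet}. Then every absorbing state
$\eta\le\xi$ has a gap at scale $R$.
\end{lemma}

\begin{proof}
The minus sheet of $\xi$ given by Lemma~\ref{lem:droplet} is also a minus sheet
of $\eta$. Apply Lemma~\ref{lem:shadow} to $\eta$, and note that $m\ge10$,
$R+8m\le2R$ and $m/20\ge R/5000$.
\end{proof}

\section{Homogeneous ferromagnet on the diamond lattice}
\label{sec:ferro}

We now prove Theorem~\ref{thm:general}. The initial spins, clocks and coins are
independent and identically distributed over the sites. Any event can be
approximated in probability by one that depends on finitely many sites, so $P$
is mixing of all orders under translations. In particular, it is ergodic under
each nonzero translation.

Suppose that $\sigma^t$ converges with positive probability. By ergodicity it
then converges almost surely, and we call the limit $\eta$. Each site has
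infinitely many rings with each value of the coin, so $\eta$ is absorbing. By
the lattice symmetries, $\theta=P(\eta_x=+1)$ does not depend on $x$. We must
show that $\theta$ is $0$ or $1$. For the rest of this section we assume that
$0<\theta<1$, and we derive a contradiction.

\subsection{The final state has no large gaps}
\label{subsec:nogaps}

By ergodicity under the translations $e_i-e_k$, almost surely every chain, in
each of the six directions, contains spins of both signs in $\eta$. In
particular, every layer contains an unsatisfied bond.

It follows that a given hexagon is bent with positive probability. This
probability is the same for all hexagons, by symmetry. If it were zero, then
almost surely no hexagon would be bent. After a permutation of coordinates, (L)
would then apply to an unsatisfied bond for every even $r$, and would produce an
infinite constant chain.

Identify the bases of hexagons with $\Z^3$ through $\pi(c)=(c_1,c_2,c_3)$. We
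use the pointwise ergodic theorem for $\Z^3$-actions \cite[Ch.~6]{Krengel}: the
averages of a bounded stationary ergodic field, over an increasing sequence of
boxes whose shortest side tends to infinity, converge almost surely to its
mean. This applies to the dilates $RB$, as $R\to\infty$, of any box
$B\subset\R^3$ with the origin in its interior. The indicator of an arbitrary
box is a finite signed sum of indicators of such boxes. So, for any fixed cube
$B$ and any $j$, the fraction of bent hexagons among the $H_j(c)$ with
$\pi(c)\in RB$ converges almost surely to a positive constant.

Cover $[-2,2]^3$ by finitely many cubes $B$ of side $10^{-5}$. Almost surely,
for all large $R$ and all $j$, each of the dilates $RB$ contains $\pi(c)$ for
some bent $H_j(c)$. If $z$ is a site with $|z|\le2R$, then $\pi(z)$ lies in one
of these dilates. For a base $c$ with $\pi(c)$ in the same dilate,
\[
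|c-z|\le2|\pi(c)-\pi(z)|+2\le 2\sqrt3\cdot10^{-5}R+2\le R/5000
\]
once $R$ is large. Let $G_N$ be the event that $\eta$ has no gap at any scale
$R\ge N$. We have shown that
\begin{equation}
\label{eq:GN}
P(G_N)\to1\qquad\mbox{as }N\to\infty .
\end{equation}

\subsection{Planting a droplet}
\label{subsec:plant}

Although $\D$ has no finite stable sets, it has arbitrarily large finite sets
that fail to be stable at only six sites. For an integer $N\ge1$ let
\[
K_N=\{x\in\D:\ |x_i|\le N\mbox{ for all }i\}.
\]
This is an octahedron. Its {\it tips\/} are the six permutations of
$(N,N,-N,-N)$.

Every site of $K_N$ other than a tip has at least three neighbors in $K_N$. To
see this, note that an even site of $K_N$ has one neighbor outside for each
coordinate equal to $N$, and two such coordinates force it to be a tip. An odd
site has one neighbor outside for each coordinate equal to $-N$. Two such
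coordinates would force the other two to have sum $2N+1$, which is impossible.

The distances between the tips diverge as $N\to\infty$. By mixing, the
probability that $\eta$ is plus at all six tips tends to $\theta^6>0$. In view
of (\ref{eq:GN}), we may fix $N\ge2000$ such that, with positive probability,
$G_N$ occurs and $\eta$ is plus at all six tips. Since $\sigma^t$ converges, we
may then fix $T<\infty$ such that
\[
E=G_N\cap\{\sigma^t_x=+1\mbox{ for all tips $x$ of $K_N$ and all }t\ge T\}
\]
has positive probability.

Define a second process $\tilde\sigma^t$ from the same random inputs, with two
changes. Set all initial spins in $K_N$ to $+1$, and delete all clock rings in
$K_N$ during $[0,T]$. This process has the following three properties.

First, the modified inputs have the law of $P$ conditioned on an event of
probability $(pe^{-T})^{|K_N|}>0$, where $|K_N|$ is the number of sites of
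$K_N$. They therefore have all the almost sure properties of the original
inputs. In particular, $\tilde\sigma^t$ converges almost surely to an absorbing
state $\xi$ that contains minus spins.

Second, $\tilde\sigma^t\ge\sigma^t$ for all $t$, and hence $\xi\ge\eta$. This
is the usual monotone coupling. At a ring used by both processes, the new spin
is the same nondecreasing function of the four neighboring spins. At a deleted
ring, the spin of $\tilde\sigma^t$ is $+1$.

Third, on the event $E$ the state $\xi$ is plus on all of $K_N$. Indeed,
$\tilde\sigma^t$ is plus on $K_N$ up to time $T$. Consider the first later time
at which a spin in this finite set turns minus. The site cannot be a tip,
because $\tilde\sigma^t\ge\sigma^t$. It cannot be any other site of $K_N$,
because just before that time such a site has at least three plus neighbors. So
there is no such time.

The set $K_N$ contains every site with $|x|\le N$. Almost surely on $E$, the
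distance $R$ from the origin to the nearest minus spin of $\xi$ is therefore
finite and larger than $N$. By Lemma~\ref{lem:gap}, $\eta$ has a gap at scale
$R$. This contradicts $E\subset G_N$, since $P(E)>0$. Theorem~\ref{thm:general}
is proved.

When $p=1/2$, spin-flip symmetry rules out both alternatives in
Theorem~\ref{thm:general}. Thus $\sigma^t$ almost surely does not converge. If
$\rho_\I$ were zero, each of the countably many spins would almost surely flip
only finitely often, and $\sigma^t$ would converge. Hence $\rho_\I>0$, which is
Theorem~\ref{thm:main}.\hfill$\Box$

\section{Summary and open problems}
\label{sec:summary}

We have shown that zero-temperature Glauber dynamics on the diamond lattice,
started from independent spins, cannot converge to a state containing both
signs. We record the consequences for the classification in \cite{NS} and then
describe what the method leaves open.

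\subsection{Review of results}
\label{subsec:review}

\noindent{\it Homogeneous ferromagnet and antiferromagnet\/}: After a deep
quench on the diamond lattice, both are of type $\I$ or $\M$, and neither is of
type $\F$. The antiferromagnet reduces to the ferromagnet by reversing the
spins at the odd sites, which preserves the symmetric initial law.

\medskip

\noindent{\it Biased initial states\/}: Let $p_c$ be the infimum of those
$p\in(0,1]$ for which the ferromagnet converges almost surely to the all-plus
state. By monotonicity in $p$ and spin-flip symmetry, $p_c\ge1/2$, the limit is
all plus for $p>p_c$, and it is all minus for $p<1-p_c$. By
Theorem~\ref{thm:general}, $\rho_\I>0$ at $p=1/2$ and whenever $1-p_c<p<p_c$.
Thus the threshold for reaching a uniform state is also the threshold for
convergence. There is no intermediate range of $p$ with a frozen mixture of the
two signs.

\subsection{Open problems}
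\label{subsec:open}

\noindent 1) Is the ferromagnet on the diamond lattice of type $\I$ or of type
$\M$? Lemma~\ref{lem:corner} needs (\ref{eq:A}) at the sites near the corner.
It gives no information near a spin that flips forever at zero energy cost, so
our argument does not exclude the coexistence of such spins with frozen ones.

\medskip

\noindent 2) The problem for $\Z^d$ with $d\ge3$ is not resolved here. The
construction of Subsec.~\ref{subsec:plant} carries over, with a cube in place
of the octahedron, but Lemma~\ref{lem:corner} does not. On $\Z^3$, let the
spins be plus on the half-space $x_3\le0$ and on the columns where $x_1$ and
$x_2$ are both congruent to $0$ or $1$ modulo $4$, and minus elsewhere. Every
spin agrees with at least four of its six neighbors, so this state is
absorbing. Yet the layer $x_3=1$ has a positive density of corners, while the
layer below it is constant. A proof for $\Z^3$ would have to deal with such
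perforated boundaries of a droplet.

\medskip

\noindent 3) What is the type of the $\pm J$ model on the diamond lattice? On
$\Z^2$ it is $\M$ \cite{GNS}. Our proof uses monotonicity of the dynamics,
which is lost in the presence of frustration.

\subsection{Related topics}
\label{subsec:related}

\noindent{\it Biased tie-breaking\/}. Suppose that ties are resolved in favor
of $+1$ with a probability $q\in(0,1)$ other than $1/2$. The absorbing states
are unchanged, the dynamics is still monotone, and the inputs are still
independent and invariant under the lattice symmetries. These are the only
properties of the dynamics used in the proof of Theorem~\ref{thm:general}, so
that theorem holds for all $p,q\in(0,1)$.

\medskip

\noindent{\it Other dimensions\/}. Replacing $\Z^4$ by $\Z^{d+1}$ in the
definition of $\D$ gives a $d$-dimensional lattice of coordination number
$d+1$. For $d=1$ it is $\Z$, which is of type $\I$. For even $d$, including the
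honeycomb lattice at $d=2$, the coordination number is odd and the ferromagnet
is of type $\F$ \cite{NNS}. Theorem~\ref{thm:main} treats $d=3$, the first
member of this family not covered by those results.

\end{document}
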